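\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\calN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tG}{\widetilde\Gamma}

\begin{document}

\title[Uniqueness of self-similar networks]{An elementary proof of the
uniqueness of self-similar networks in a topological class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an expanding self-similar solution of the planar
network flow is determined by its initial half-lines and its topological class.
The networks may contain loops. An explicit change of variables turns their arcs
into horizontal segments, and the result then follows from Green's formula on
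trapezoids and the theorem of turning tangents.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar expanding networks describe how a multiple junction breaks up under
curve shortening flow (see \cite{SS,MS,INS} and the survey \cite{MNPS}). By a
network we mean a finite union of smooth, properly embedded arcs in
$\mathbb R^2=\mathbb C$, bounded or not, which meet only at their endpoints.
These endpoints are the nodes. The network is \emph{regular} if exactly three
arcs meet at each node, at angles of $\frac{2\pi}{3}$.

On an oriented arc we write $z$ for the position, $T=z'$ for the unit tangent
and $\kappa$ for the curvature, so that $T'=i\kappa T$. Primes denote
derivatives with respect to arc length. A self-similar solution of the network
flow has the form $\sqrt{2t}\,\calN$, where each arc of $\calN$ satisfies
\begin{equation}\label{exp}
\kappa=\langle z,iT\rangle .
\end{equation}
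We call a regular network satisfying \eqref{exp} an \emph{expander}.

The initial condition consists of $k$ distinct half-lines from the origin, with
unit directions $p_1,\dots,p_k$. Accordingly $\calN$ has $k$ unbounded ends, one
asymptotic to each half-line. We will only use that $z/|z|\to p_j$ along the
$j$-th end. After adding to the plane its circle of directions, $\calN$ becomes
a finite graph embedded in a closed disc, and $p_1,\dots,p_k$ are its
\emph{exterior vertices}.

Schn\"urer and Schulze \cite{SS} proved existence and uniqueness for $k=3$.
Mazzeo and S\'aez \cite{MS} constructed connected solutions for general $k$, and
these need not be unique. S\'aez Trumper \cite{S} showed that uniqueness is
recovered by fixing the topology.

\begin{definition}\label{class}
Two networks are in the same \emph{topological class} if they are joined by a
homotopy through networks, that is, by a continuous family of embeddings of one
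graph, which leaves the exterior vertices fixed.
\end{definition}

For instance, when $k=4$ the tree in which the arcs to $p_1$ and $p_2$ share a
node is not in the class of the tree in which the arcs to $p_1$ and $p_4$ do.
Our purpose is to give a new proof of the main theorem of \cite{S}.

\begin{teo}\label{main}
Given $k$ half-lines meeting at the origin, each topological class contains at
most one connected self-similar solution of the network flow that starts from
these half-lines and is regular for $t>0$.
\end{teo}

The argument in \cite{S} approximates tree-like networks by solutions of a
vector-valued Allen--Cahn equation. It also addresses flows that are not
self-similar, which we do not consider. The simplest earlier proof we know is
that of Ilmanen, Neves and Schulze \cite[Theorem 4.4]{INS}, reproduced in
\cite[Theorem 11.7]{MNPS}. They view the arcs as geodesics of the negatively
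curved metric $e^{|z|^2}|dz|^2$ and join two expanders by a family of geodesic
networks. They then prove exponential decay of the ends and of their variations,
and use the second variation formula to show that a renormalized length is
convex along the family.

The proof below needs no Riemannian geometry, no interpolating networks and no
decay estimates. It rests on the substitution
\[
\zeta=e^{|z|^2/2}\,z\,\overline T,
\]
which sends each arc to a horizontal segment. The heights of these segments obey
Kirchhoff's law at the nodes. If two expanders had different heights, there
would therefore be a path along which the segments of one lie above those of the
other. Green's formula shows that this path has larger total curvature in the
first network. But the total curvature is fixed by the topological class.

Several ingredients are known. The variable $z\overline T$ is used by
Halldorsson \cite{H}. The height of the segment is $\kappa e^{|z|^2/2}$, the
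expanding analogue of the Abresch--Langer first integral \cite{AL}, which was
applied to shrinking networks in \cite{BHM,CL}. The curvatures at a node are
known to sum to zero \cite{MNT}, and turning angles already enter the uniqueness
proof in \cite{SS}. Following the difference of two currents along a path is a
classical device for nonlinear electrical networks (cf.\ \cite{D}). What we have
not found in the literature is the straightening of the arcs and the resulting
comparison, Proposition \ref{compare}.

Section \ref{top} shows that the topological class determines the total
curvature of paths. Section \ref{str} contains the change of variables and the
comparison. The two are combined in Section \ref{proof}.

\begin{rem}
Throughout, $\calN$ and $\tN$ are regular networks in the same topological
class. The homotopy matches their nodes and oriented arcs, and a tilde marks the
object of $\tN$ that corresponds to a given object of $\calN$.
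\end{rem}

\section{Topological class and total curvature}\label{top}

A \emph{circuit} is an oriented path of arcs, without self-intersections, that
either is closed or joins two different exterior vertices. At each of its nodes
a circuit $\Gamma$ turns by $+\frac\pi3$ (left) or $-\frac\pi3$ (right). Let
$m(\Gamma)$ be the number of left turns minus the number of right turns, and let
\[
K(\Gamma)=\sum_{\gamma\subset\Gamma}\int_\gamma\kappa\,ds
\]
be the total curvature of its arcs. A homotopy through embeddings preserves the
cyclic order at each node and the orientation of each simple closed curve. Hence:
\begin{enumerate}
\item[(A)] corresponding paths turn the same way at corresponding nodes;
\item[(B)] corresponding closed circuits have the same orientation.
\end{enumerate}

We recall the theorem of turning tangents \cite{Ho}, \cite[Section 4-5]{dC}. For
a simple closed piecewise smooth curve without cusps, the integral of the
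curvature plus the sum of the turning angles at the corners is $2\pi$ if the
curve runs counterclockwise, and $-2\pi$ otherwise.

\begin{prop}\label{equal}
Suppose that in both networks the outward unit tangent tends to $p_j$ along the
$j$-th end, for every $j$. Then $K(\tG)=K(\Gamma)$ for every circuit $\Gamma$.
\end{prop}

\begin{proof}
By (A) we have $m(\tG)=m(\Gamma)$. If $\Gamma$ is closed, then
\begin{equation}\label{hopf}
K(\Gamma)+\tfrac\pi3\,m(\Gamma)=\pm2\pi ,
\end{equation}
and by (B) the same identity holds for $\tG$ with the same sign.

Now let $\Gamma$ run from $p_j$ to $p_l$, and let $\alpha\in(0,2\pi)$ be the
counterclockwise angle from $p_l$ to $p_j$. For large $R$ it crosses the circle
$|z|=R$ exactly twice, at angles tending to $\frac\pi2$. Close up the part
inside the circle by the counterclockwise circular arc from the exit point to
the entry point. The resulting curve is simple and runs counterclockwise, so
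letting $R\to\infty$ gives
\[
K(\Gamma)+\tfrac\pi3\,m(\Gamma)+\tfrac\pi2+\alpha+\tfrac\pi2=2\pi .
\]
The same identity holds for $\tG$, with the same $\alpha$.
\end{proof}

\section{Straightening the arcs}\label{str}

From now on $\calN$ and $\tN$ are expanders. On each oriented arc we set
\[
\zeta=a+ic=e^{|z|^2/2}\,z\,\overline T .
\]
Reversing the orientation changes the sign of $\zeta$. When a path turns by an
angle $\theta$ at a node, $\zeta$ is multiplied by $e^{-i\theta}$.

\begin{lem}\label{line}
Along each arc
\begin{equation}\label{ode}
\zeta'=(1+|z|^2)\,e^{|z|^2/2}.
\end{equation}
Thus $c=\kappa e^{|z|^2/2}$ is constant on the arc, and $\zeta$ moves to the
right along a horizontal line with speed at least $1$. Moreover:
\begin{enumerate}
\item[(i)] the values of $c$ on the three arcs leaving a node sum to zero;
\item[(ii)] the outward unit tangent tends to $p_j$ along the $j$-th end.
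\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega=z\overline T$. By \eqref{exp}, $\omega=\langle z,T\rangle+i\kappa$.
Since $\omega'=1-i\kappa\omega$ and $(|z|^2/2)'=\langle z,T\rangle$, we get
\[
e^{-|z|^2/2}\zeta'=1+\bigl(\langle z,T\rangle-i\kappa\bigr)\omega
=1+|\omega|^2=1+|z|^2 .
\]
The three tangents leaving a node sum to zero, hence so do the three values of
$\zeta$. This gives (i). Along an end oriented outward, $a\to+\infty$ while $c$
is constant. So $z\overline T/|z|=\zeta/|\zeta|\to1$, which gives (ii).
\end{proof}

Next we read off the total curvature in the $\zeta$-plane. Define $u\ge0$ on
this plane by $ue^u=|\zeta|^2$. It is a smooth function of $|\zeta|^2$ with
positive derivative, and along an arc $u=|z|^2$. With $\psi=\arg\zeta$, consider
the smooth $1$-form
\begin{equation}\label{form}
\lambda=\frac{e^{-u}}{1+u}\,(a\,dc-c\,da)=\frac{u}{1+u}\,d\psi .
\end{equation}
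The second expression shows that $\lambda$ is invariant under rotations and that
$|\lambda|\le1/|\zeta|$. As $u/(1+u)$ has positive radial derivative, it also
shows that $d\lambda$ is a positive multiple of $da\wedge dc$ away from the
origin. On the image of an arc $\gamma$ we have $dc=0$, $c=\kappa e^{u/2}$ and
$da=(1+u)e^{u/2}ds$. The first expression therefore gives
\begin{equation}\label{curv}
\int_{\zeta(\gamma)}\lambda=-\int_\gamma\kappa\,ds .
\end{equation}

\begin{prop}\label{compare}
If $\tilde c>c$ on every arc of a circuit $\Gamma$, then $K(\tG)>K(\Gamma)$.
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be the consecutive arcs of $\Gamma$. The segments
$\zeta(\gamma_j)$ and $\tilde\zeta(\tilde\gamma_j)$ are horizontal and run to
the right, and the second is higher than the first. They are thus the bases of a
trapezoid $Q_j$ (Figure \ref{fig}). Let $\sigma_j^-$ and $\sigma_j^+$ be its left
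and right sides, oriented upward. By Green's formula and \eqref{curv},
\begin{equation}\label{green}
\int_{\tilde\gamma_j}\tilde\kappa\,ds-\int_{\gamma_j}\kappa\,ds
+\int_{\sigma_j^+}\lambda-\int_{\sigma_j^-}\lambda=\int_{Q_j}d\lambda>0 .
\end{equation}
By (A), at the node between $\gamma_j$ and $\gamma_{j+1}$ both $\zeta$ and
$\tilde\zeta$ are multiplied by the same factor $e^{\pm i\pi/3}$. So
$\sigma_{j+1}^-$ is a rotation of $\sigma_j^+$ about the origin, and $\lambda$
has the same integral over both. If $\Gamma$ is closed, all the lateral terms
cancel when we sum \eqref{green} over $j$, and the claim follows.

If $\Gamma$ joins two exterior vertices, then $Q_1$ is unbounded to the left and
$Q_n$ is unbounded to the right. Cut them off by vertical sides at $a=-L$ and
$a=L$, with $L$ large, and sum as before. Only these two sides fail to cancel.
They have fixed length and $|\lambda|\le1/L$ on them, so their contribution
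tends to zero as $L\to\infty$. The right-hand side of the sum is positive and
increases with $L$, and the claim follows again.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\fill[gray!15] (-2.2,0)--(1.6,0)--(2.5,1.4)--(-1.1,1.4)--cycle;
\draw[thick,->] (-2.2,0)--(1.6,0) node[midway,below] {$\zeta(\gamma_j)$};
\draw[thick,->] (-1.1,1.4)--(2.5,1.4)
  node[midway,above] {$\tilde\zeta(\tilde\gamma_j)$};
\draw[->] (-2.2,0)--(-1.1,1.4) node[midway,left=3pt] {$\sigma_j^-$};
\draw[->] (1.6,0)--(2.5,1.4) node[midway,right=3pt] {$\sigma_j^+$};
\node at (0.2,0.7) {$Q_j$};
\end{tikzpicture}
\caption{Two corresponding arcs in the $\zeta$-plane.}
\label{fig}
\end{figure}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\calN$ and $\tN$ be connected expanders in the same topological class. We
first show that $\tilde c=c$ on every arc. Suppose not. Mark each arc on which
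$\tilde c\ne c$, and orient it so that $\tilde c>c$. By Lemma \ref{line}(i), a
node has an incoming marked arc if and only if it has an outgoing one. Start
from a marked arc and follow marked arcs forward and backward. There are
finitely many nodes, so either a node is repeated or we reach an exterior vertex
in both directions. In either case we find a circuit $\Gamma$ with $\tilde c>c$
on all its arcs. Proposition \ref{compare} gives $K(\tG)>K(\Gamma)$. This
contradicts Proposition \ref{equal}, which applies by Lemma \ref{line}(ii).

Now pass through a node along any two of its arcs. The number
$\tilde\zeta-\zeta$ is real before and after the turn, and by (A) the turn
multiplies it by $e^{\pm i\pi/3}$. Hence $\tilde\zeta=\zeta$ at every node, and
corresponding arcs are mapped onto the same horizontal interval. By \eqref{ode}
both traverse it according to the autonomous equation $\zeta'=(1+u)e^{u/2}$. So,
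after a shift of the arc length parameter, $\tilde\zeta=\zeta$ along the whole
arc. It follows that $|\tilde z|=|z|$, and then that
\[
\tilde\kappa=\kappa,\qquad \tilde z=(\widetilde T/T)\,z .
\]
The first identity shows that $\widetilde T/T$ is constant on each arc. By (A)
the constant does not change across a node, and by Lemma \ref{line}(ii) it
equals $1$ on the unbounded arcs. Since $\calN$ is connected, $\widetilde T/T=1$
everywhere. Therefore $\tilde z=z$, that is, $\tN=\calN$. \qed

\begin{rem}
The homotopy was used only to obtain (A) and (B). For expanders these two facts
follow from the mere existence of a graph isomorphism $\calN\to\tN$ fixing the
exterior vertices. So the theorem also holds if, as in \cite{INS}, the
intermediate maps in Definition \ref{class} are not required to be embeddings.

To see this, let $\Gamma$ be a counterclockwise closed circuit enclosing an area
$S$. As in \cite[Section 5]{SS}, equation \eqref{exp} and the divergence theorem
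give $K(\Gamma)=-2S$, so $m(\Gamma)>6$ by \eqref{hopf}. Clockwise circuits
accordingly have $m<-6$. Thus the turns determine the orientation, and (A)
implies (B).

For (A), leave a node $v$ of $\calN$ along each of its three arcs and continue
by turning alternately left and right. If one of these paths met itself or
another one at a later node, we would find a closed circuit made of at most two
alternating pieces and two further corners. It would have $|m|\le4$, which is
impossible. So the three paths are simple, meet only at $v$, and end at three
different exterior vertices. The corresponding paths in $\tN$ have the same
properties and the same endpoints. In both networks the cyclic order of the
arcs at the node is then that of these three endpoints on the circle, which
proves (A).
\end{rem}

\end{document}
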